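\documentclass[reprint,onecolumn,amsmath,amssymb,aps,pra]{revtex4-2}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Cluster property and the energy cost of violating Bell's inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a quantum field theory with a mass gap $m$, the cluster property suppresses vacuum violations of Bell's inequalities between distant regions. We determine how much of this suppression remains in states of mean energy at most $E$. In every such theory, free or interacting, the largest CHSH value between two opposite wedges converges exponentially fast with their distance to $2\sqrt{2-(1-E/m)^2}$ if $E<m$, and equals $2\sqrt2$ if $E\geq m$. The upper bound comes from an operator inequality that applies to all bipartite Bell's inequalities. For particles that move apart we find, for each such inequality, the largest asymptotic value allowed by their energy. Suitable co-moving local observables show no decay of the violation in time, and no runs are discarded. If instead the size of one detector grows sublinearly in time, all violations in scattering states tend to zero.
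\end{abstract}

\maketitle

\section{Introduction}

Violations of Bell's inequalities are common in local quantum field theory~\cite{Haag,Araki}. The vacuum violates the Clauser-Horne-Shimony-Holt (CHSH) inequality~\cite{CHSH} maximally between complementary wedges~\cite{SW87}. Between distant regions there are states with maximal violation~\cite{Landau}, and a dense set of vector states with some violation~\cite{HC}, though these results do not control the energy needed for a given violation. On the other hand, a mass gap $m$ makes vacuum correlations cluster exponentially~\cite{Fred}. Summers and Werner deduced that the vacuum CHSH value at distance $d$ is at most $2+4\ee^{-md}$~\cite{SW87}; see~\cite{SW95,YHH} for later bounds of this kind. Volovich argued that the spatial decay of correlations also bears on actual Bell tests~\cite{Volovich}.

Benatti, Floreanini and Narnhofer~\cite{BFN} answered that the damping can be counteracted by letting the detectors follow the particles. They computed the effect for two free, non relativistic Gaussian packets and detectors of fixed width. In $\nu$ space dimensions their correlations still fall off as $t^{-2\nu}$, and they concluded that the amount of data needed may grow with the separation. More recently, a CHSH violation between distant detectors has been obtained in a field-theoretic measurement model~\cite{FK}.

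In this paper we give the exact limit that clustering sets on the CHSH inequality, without choosing a model. Let $\beta_E$ be the largest CHSH value between opposite wedges at distance $d$ in states of mean energy at most $E<m$. Then
\begin{equation}
\label{main}
F(E/m)\leq\beta_E\leq F(E/m)+C\,\ee^{-(m-E)d/100}\ ,\qquad
F(u):=\begin{cases}2\sqrt{2-(1-u)^2}&0\leq u\leq1\\ 2\sqrt2&u\geq1\ ,\end{cases}
\end{equation}
where $C$ depends only on $E/m$. For $E\geq m$ one has $\beta_E=2\sqrt2$. Theorems~\ref{upper} and~\ref{static} contain~\eqref{main} and corresponding bounds for all bipartite Bell's inequalities. Theorem~\ref{moving} treats the receding particles of~\cite{BFN} in any gapped theory with an isolated lowest mass shell. It removes the $t^{-2\nu}$ decay, gives the optimal asymptotic value, and shows that detectors of fixed size cannot sustain a violation.

For a tensor product of non-interacting systems, the least energy needed for a given entanglement is known~\cite{McHugh,Piccione}, and our optimal states have the form found there. Distant field algebras need not come with a tensor product decomposition, and the Hamiltonian is not a sum of two local terms. Additivity of the energy over distant regions has been studied by means of additional phase-space conditions~\cite{Dybalski}. We derive what is needed from locality and the gap alone. The energy spent in extracting entanglement from a field~\cite{Beny} is a different quantity: here $E$ is the energy of the state to be measured.

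\section{Cluster property at finite energy}

We consider a net of von Neumann algebras $\cA(\cO)$ on a separable Hilbert space $\cH$, in $\nu\geq1$ space dimensions, with $\hbar=c=1$. The net is local and covariant under a strongly continuous unitary representation of the space-time translations. The vacuum $\Omega$ is invariant and cyclic for the local operators. We write $\omega(A)=\langle\Omega\vert A\vert\Omega\rangle$, $P=\vert\Omega\rangle\langle\Omega\vert$ and $P^\perp=1-P$. The Hamiltonian $H\geq0$ has kernel $\mathbb{C}\Omega$, and $m>0$ is the infimum of its non-zero spectrum. The dynamics is $\alpha_t(A)=\ee^{itH}A\ee^{-itH}$.

Two regions are at distance at least $d$ if they stay space-like separated when one of them is shifted in time by less than $d$. Their algebras $\cA_1$, $\cA_2$ then obey
\begin{equation}
\label{loc}
[\alpha_t(\cA_1),\cA_2]=0\qquad\hbox{for }|t|<d\ .
\end{equation}
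The following lemma is Fredenhagen's argument~\cite{Fred}, with unequal exponents.

\begin{lem}
\label{gap}
Let $f_\pm$ be continuous on the closed upper, respectively lower, half-plane and analytic inside. Suppose that $|f_\pm(z)|\leq M\ee^{-a_\pm|{\rm Im}\,z|}$ with $a:=(a_++a_-)/2>0$, and that $f_+=f_-$ on $(-d,d)$. Then $|f_+(0)|\leq M\ee^{-ad}$.
\end{lem}

\begin{pf}
The functions $\ee^{i(a_--a_+)z/2}f_\pm(z)$ join into one function $f$, analytic in the plane cut along the real half-lines $|z|\geq d$, with $|f(z)|\leq M\ee^{-a|{\rm Im}\,z|}$. The real part of $\sqrt{d^2-z^2}$ is at most $d+|{\rm Im}\,z|$ and vanishes on the cuts. Hence $f(z)\ee^{a\sqrt{d^2-z^2}}$ is bounded, with boundary values of modulus at most $M$. By the Phragm\'en-Lindel\"of principle its modulus at $z=0$ is at most $M$.
\end{pf}

For $A\in\cA_1$ and $B\in\cA_2$, take $f_-(z)=\omega(A\ee^{-izH}P^\perp B)$ and $f_+(z)=\omega(B\ee^{izH}P^\perp A)$. This gives the cluster property
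\begin{equation}
\label{cl1}
|\omega(AB)-\omega(A)\omega(B)|\leq\|A\|\,\|B\|\,\ee^{-md}\ .
\end{equation}
An element $X$ of the algebraic tensor product $\cA_1\odot\cA_2$ has two representations. It acts on $\cH$ as $\sum_kA_kB_k$, again denoted by $X$, and on $\cH\otimes\cH$ as $\wt X=\sum_kA_k\otimes B_k$. Let $|X|$ be the infimum of $\sum_k\|A_k\|\|B_k\|$ over the decompositions of $X$ in $\cA_1\odot\cA_2$; this norm is submultiplicative. With $\wt\Omega=\Omega\otimes\Omega$, Eq.~\eqref{cl1} reads
\begin{equation}
\label{cl2}
\big|\omega(X)-\langle\wt\Omega\vert\wt X\vert\wt\Omega\rangle\big|\leq|X|\,\ee^{-md}\ .
\end{equation}

We next show that exciting both regions at once takes an energy $2m$, up to an exponentially small error. In the rest of this section we use units in which $m=1$, and we set
\begin{equation}
\label{K}
K:=H-1+P=\max(H-1,0)\ .
\end{equation}

\begin{lem}
\label{threshold}
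Let $d>\pi$ and $G=\sum_kA_kB_k$, with $\omega(A_k)=\omega(B_k)=0$ and $\sum_k\|A_k\|\|B_k\|\leq L$. Every unit vector $\psi$ of finite mean energy satisfies
\begin{equation}
\label{thr}
|\langle\psi\vert G\vert\Omega\rangle|\leq\langle K\rangle_\psi^{1/2}\Big(\|G\Omega\|^2+100L^2\ee^{-d}\Big)^{1/2}+L\,\ee^{-d/4}\ .
\end{equation}
\end{lem}

\begin{pf}
Let $\Pi$ be the spectral projector onto $H\leq3/2$, and let $\phi$ be a unit vector in its range. The functions
$$
f_-(z)=\langle\phi\vert\ee^{izH}A_k\ee^{-izH}B_k\vert\Omega\rangle\ ,\qquad
f_+(z)=\langle\phi\vert B_k\ee^{izH}A_k\vert\Omega\rangle
$$
satisfy Lemma~\ref{gap} with $a_-=-1/2$, $a_+=1$ and $M=\|A_k\|\|B_k\|$. Therefore $\|\Pi G\Omega\|\leq L\ee^{-d/4}$.

For the higher energies we use the function
$$
r(y)=(1-y)\frac{\sin^2(\pi y/2)}{y^2}=\frac12\int_0^\pi\dd s\,\big[(\pi-s)\cos sy-\sin sy\big]\ .
$$
It is non-negative for $y\leq1$ and non-positive for $y\geq1$. For $y\geq1/2$,
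$$
1+r(y)-\frac1y=\frac{(1-y)\big(\sin^2(\pi y/2)-y\big)}{y^2}\geq0\ .
$$
Indeed, on $[1/2,1]$ the function $\sin^2(\pi y/2)$ is concave and equals $y$ at both ends, while for $y\geq1$ both factors are non-positive. Thus $(1-\Pi)K^{-1}\leq1+r(H-1)$, and the Cauchy-Schwarz inequality gives
$$
|\langle\psi\vert(1-\Pi)G\vert\Omega\rangle|^2\leq\langle K\rangle_\psi\Big(\|G\Omega\|^2+\langle G\Omega\vert r(H-1)\vert G\Omega\rangle\Big)\ .
$$
It remains to bound the last term. For $|s|\leq\pi$, locality yields
$$
\langle G\Omega\vert\ee^{isH}\vert G\Omega\rangle=\sum_{k,l}\omega\big(A_k^\dag\alpha_s(A_l)\cdot B_k^\dag\alpha_s(B_l)\big)\ .
$$
The two factors obey~\eqref{loc} with $d-\pi$ in place of $d$. By~\eqref{cl1}, the sum differs by at most $L^2\ee^{\pi-d}$ from $\langle\wt G\wt\Omega\vert\ee^{is\wt H}\vert\wt G\wt\Omega\rangle$, where $\wt H=H\otimes1+1\otimes H$. The vector $\wt G\wt\Omega$ lies in the range of $P^\perp\otimes P^\perp$. There $\wt H\geq2$, so $r(\wt H-1)\leq0$. Finally, $r$ is the Fourier transform of a measure on $[-\pi,\pi]$ of total variation at most $\pi^2/4+\pi/2$. Hence
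$$
\langle G\Omega\vert r(H-1)\vert G\Omega\rangle\leq\Big(\frac{\pi^2}{4}+\frac\pi2\Big)\ee^{\pi}L^2\ee^{-d}\leq100L^2\ee^{-d}\ .
$$
\end{pf}

On $\cH\otimes\cH$, let $N_1=P^\perp\otimes1$ and $N_2=1\otimes P^\perp$. Their sum counts how many of the two copies are excited. The next theorem carries inequalities involving $N_1+N_2$ over to the field Hamiltonian.

\begin{thm}
\label{transfer}
Let $W=W^\dag\in\cA_1\odot\cA_2$ with $|W|\leq w$. Suppose that $W\leq1$ on $\cH$, and that $\wt W\leq1$ and $\wt W\leq N_1+N_2$ on $\cH\otimes\cH$. Then, as quadratic forms on $\cH$,
\begin{equation}
\label{op}
W\leq\frac Hm+C\exp\Big(-\frac{md}{12w+40}\Big)\ ,
\end{equation}
where $C$ depends only on $w$.
\end{thm}

\begin{pf}
Put $m=1$, $\ell=w+3$ and $\eta=\ee^{-d/(12\ell+4)}$. We may assume $d>\pi$, since smaller distances are covered by enlarging $C$. All constants implied by $O(\cdot)$ depend only on $w$. Let $S=1+\eta-W$, so that $S\geq\eta$ in both representations. By~\eqref{K}, it suffices to prove $P\leq S+K+O(\eta)$.

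\textit{Step 1: the problem on two copies.}
With $Q=P^\perp\otimes P^\perp$ one has $N_1+N_2=1-P\otimes P+Q$. The hypothesis therefore gives $\wt S+Q\geq\eta+P\otimes P$. Define
$$
\xi=(\wt S+Q)^{-1}\wt\Omega\ ,\qquad z=\langle\wt\Omega\vert\xi\rangle=\langle\xi\vert\wt S+Q\vert\xi\rangle\ .
$$
Then $z\geq z^2+\eta\|\xi\|^2$, so $0\leq z\leq1$ and $\|\xi\|\leq\eta^{-1/2}$.

\textit{Step 2: $\xi$ is close to $\wt X\wt\Omega$ for an $X$ of controlled norm.}
Let $T=(1+\wt S)^{-1}$, which has norm at most $1/(1+\eta)$. Write $(1\otimes P)\xi=\xi_1\otimes\Omega$ and $(P\otimes1)\xi=\Omega\otimes\xi_2$. The equation for $\xi$ becomes
\begin{equation}
\label{xi}
\xi=T\big(\xi_1\otimes\Omega+\Omega\otimes\xi_2+(1-z)\wt\Omega\big)\ .
\end{equation}
For $\zeta\in\cH$, define $T_\zeta$ by $\langle\phi\vert T_\zeta\vert\chi\rangle=\langle\phi\otimes\Omega\vert T\vert\chi\otimes\zeta\rangle$. This operator commutes with the commutant of $\cA_1$, so it belongs to $\cA_1$. Its norm is at most $\|\zeta\|/(1+\eta)$. Projecting~\eqref{xi} with $1\otimes P$ gives
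$$
\xi_1=T_\Omega\xi_1+T_\zeta\Omega\ ,\qquad\zeta=\xi_2+(1-z)\Omega\ .
$$
Hence $\xi_1=x_1\Omega$, where $x_1=(1-T_\Omega)^{-1}T_\zeta\in\cA_1$ and $\|x_1\|\leq\|\zeta\|/\eta\leq2\eta^{-3/2}$. Symmetrically, $\xi_2=x_2\Omega$ with $x_2\in\cA_2$ obeying the same bound. Thus
$$
\xi=T\,\wt Y\wt\Omega\ ,\qquad Y=x_1\otimes1+1\otimes x_2+1-z\ ,\qquad|Y|\leq5\eta^{-3/2}\ .
$$
We now replace $T$ by a polynomial. The element $U=1-(1+S)/\ell$ satisfies $|U|\leq2$ and $0\leq\wt U\leq1-1/\ell$. Let
$$
X=\frac1\ell\sum_{j=0}^{n-1}U^j\,Y\ ,\qquad n=\lceil3\ell\ln(1/\eta)\rceil\ .
$$
Since $\ell^{-1}\sum_{j<n}\wt U^j=T-T\wt U^n$ and $\|\wt U^n\|\leq\eta^3$, we obtain
\begin{equation}
\label{X}
\|\wt X\wt\Omega-\xi\|\leq5\eta^{3/2}\ ,\qquad|X|\leq2^n|Y|\leq10\,\eta^{-3\ell}\ .
\end{equation}

\textit{Step 3: return to $\cH$.}
Let $G$ be obtained from $X$ by replacing each term $A\otimes B$ with $(A-\omega(A))\otimes(B-\omega(B))$. Then $\wt G\wt\Omega=Q\wt X\wt\Omega$, and Lemma~\ref{threshold} applies to $G$ with $L=O(\eta^{-3\ell})$. Set $Z=1-SX-G$. From~\eqref{X} and $\|\wt S+Q\|\leq\ell$,
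$$
\|\wt Z\wt\Omega\|=O(\eta)\ ,\qquad
\langle\wt\Omega\vert\wt X^\dag\wt S\wt X+\wt G^\dag\wt G\vert\wt\Omega\rangle=\|(\wt S+Q)^{1/2}\wt X\wt\Omega\|^2\leq1+O(\eta)\ .
$$
Our choice of $\eta$ gives $\eta^{-3\ell}\ee^{-d/4}=\eta$ and $\eta^{-6\ell}\ee^{-d}\leq\eta^4$. Applying~\eqref{cl2} to $Z^\dag Z$ and to $X^\dag SX+G^\dag G$, we find
$$
\|Z\Omega\|=O(\eta)\ ,\qquad\omega(X^\dag SX)+\|G\Omega\|^2\leq1+O(\eta)\ .
$$
Now $\Omega=SX\Omega+G\Omega+Z\Omega$. For a unit vector $\psi$ of finite mean energy, the positivity of $S$ and Lemma~\ref{threshold} give
\begin{align*}
|\langle\psi\vert\Omega\rangle|
&\leq\langle S\rangle_\psi^{1/2}\,\omega(X^\dag SX)^{1/2}+\langle K\rangle_\psi^{1/2}\big(\|G\Omega\|^2+O(\eta)\big)^{1/2}+O(\eta)\\
&\leq\langle S+K\rangle_\psi^{1/2}\big(1+O(\eta)\big)+O(\eta)\ .
\end{align*}
If $\langle S+K\rangle_\psi\leq1$, squaring yields $\langle P\rangle_\psi\leq\langle S+K\rangle_\psi+O(\eta)$. Otherwise this inequality is trivial.
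\end{pf}

\section{Bell's inequalities: energy-constrained formulation}

A bipartite Bell's inequality is specified by finitely many real coefficients $c_{abxy}$. Given local positive operator valued measures (POVMs) $A_{a|x}$ and $B_{b|y}$, its Bell operator is
\begin{equation}
\label{bell}
W=\sum_{a,b,x,y}c_{abxy}\,A_{a|x}B_{b|y}\ ,\qquad|W|\leq\sum_{a,b,x,y}|c_{abxy}|\ .
\end{equation}
Let $b_L$ be its maximum over local hidden variable models, and $b_Q$ its supremum over all quantum models in which the two parties' operators commute. In the CHSH case $W=A_1(B_1+B_2)+A_2(B_1-B_2)$ with self-adjoint contractions, so that $|W|\leq4$, $b_L=2$ and $b_Q=2\sqrt2$~\cite{Tsirelson}.

We allow a finite classical random variable, drawn beforehand, to select the state and the POVMs. The Bell value and the energy are then averaged over it. We denote by $\beta_E(\cO_1,\cO_2)$ the supremum of the Bell value over density matrices on $\cH$ with mean energy at most $E$, and over POVMs in $\cA(\cO_1)$ and $\cA(\cO_2)$. The lower bounds for CHSH will not use the randomization.

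By a \textit{strategy} we mean a unit vector $\psi=\sum_{j=0}^ks_j\vert jj\rangle$, with $s_0\geq s_1\geq\dots\geq0$, together with POVMs on $\mathbb{C}^{k+1}$. Its \textit{cost} is
\begin{equation}
\label{cost}
g(\psi)=2(1-s_0^2)\ .
\end{equation}
Let $q(u)$ be the supremum of the average value of finite mixtures of strategies with average cost at most $u$. Define $\hat q(u)$ in the same way, after adding one formal strategy of cost $1$ and value $b_Q$.

Both functions depend only on the inequality. They are bounded, non-decreasing and concave, and $q(0)=\hat q(0)=b_L$. They are also continuous at $u=0$, because a state of cost $g$ lies within $\sqrt{2g}$ of a product state in trace norm.

For a unit vector $\psi\in\cH\otimes\cH$ one has $\langle N_i\rangle_\psi\geq1-s_0^2$ for $i=1,2$. Truncating its Schmidt decomposition, compressing the POVMs and passing to the limit gives
\begin{equation}
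\label{ideal}
\langle\wt W\rangle_\psi\leq q\big(g(\psi)\big)\leq q\big(\langle N_1+N_2\rangle_\psi\big)\ .
\end{equation}

\begin{lem}
\label{chsh}
For the CHSH inequality, $q=\hat q=F$.
\end{lem}

\begin{pf}
A pure two-qubit state has maximal CHSH value $2\sqrt{1+4s_0^2s_1^2}=F(g)$~\cite{Horodecki}. Its cost $g$ can be any number in $[0,1]$, so $q\geq F$.

For the converse, fix the state of a strategy. The value is affine in each observable, so we may take the observables to be involutions. By Jordan's lemma (see~\cite{Masanes}), the two involutions of each party are jointly block diagonal, with blocks of dimension at most two. Decompose accordingly $\psi=\bigoplus_{\mu\mu'}\sqrt{p_{\mu\mu'}}\,\psi_{\mu\mu'}$, with unit vectors $\psi_{\mu\mu'}$. The value is at most $\sum p_{\mu\mu'}F(g(\psi_{\mu\mu'}))$.

For unit vectors $\phi=\bigoplus\phi_\mu$ and $\chi=\bigoplus\chi_{\mu'}$,
$$
|\langle\phi\otimes\chi\vert\psi\rangle|\leq\sum\|\phi_\mu\|\,\|\chi_{\mu'}\|\sqrt{p_{\mu\mu'}}\,s_0(\psi_{\mu\mu'})\leq\Big(\sum p_{\mu\mu'}\,s_0(\psi_{\mu\mu'})^2\Big)^{1/2}\ .
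$$
Hence $\sum p_{\mu\mu'}g(\psi_{\mu\mu'})\leq g(\psi)$, an instance of Vidal's monotonicity~\cite{Vidal}. As $F$ is concave and non-decreasing, $q\leq F$. Since $F(1)=b_Q$, the formal strategy changes nothing.
\end{pf}

\subsection{Cluster property vs Bell's inequalities}

\begin{thm}
\label{upper}
For every bipartite Bell's inequality and every $u\geq0$ there are constants $C,\kappa>0$ with the following property. For $E=um$ and any regions at distance at least $d$,
\begin{equation}
\label{up}
\beta_E(\cO_1,\cO_2)\leq\hat q(E/m)+C\,\ee^{-\kappa md}\ .
\end{equation}
The constants depend neither on the theory nor on the regions. For CHSH and $u<1$ one can take $\kappa=(1-u)/100$.
\end{thm}

\begin{pf}
For $u\geq1$ one has $\hat q(u)=b_Q$. For $u=0$ the state is the vacuum, and~\eqref{cl2} gives the claim with $\kappa=1$.

For $0<u<1$, let $u'\mapsto c+\lambda u'$ be a supporting line of $\hat q$ at $u$. Then $\lambda\geq0$ and $c+\lambda\geq b_Q$. If $\lambda=0$, then $\hat q(u)=c\geq b_Q$ and we are done. Otherwise consider $W'=(W-c)/\lambda$. It is at most $1$ in both representations, and $\wt W'\leq N_1+N_2$ by~\eqref{ideal}. Theorem~\ref{transfer} gives
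$$
W\leq c+\lambda\frac Hm+C\,\ee^{-\kappa md}\ ,
$$
uniformly in the POVMs. Taking expectations and averaging proves~\eqref{up}.

For CHSH, $\lambda=F'(u)\geq\sqrt2(1-u)$ and $2\leq c\leq2\sqrt2$. So $|W'|\leq w:=5/(1-u)$, and $12w+40\leq100/(1-u)$.
\end{pf}

\begin{rem}
Inverting $F$, a CHSH value $\beta\in[2,2\sqrt2]$ between far separated regions requires asymptotically a mean energy
$$
E\geq m\Big(1-\sqrt{2-\beta^2/4}\Big)\ .
$$
Neither larger regions nor the entanglement already present in the vacuum can lower this cost.
\end{rem}

\section{Violations of Bell's inequalities that survive clustering}

To reach these bounds we embed a strategy into the field, with the vacuum in the role of $\vert0\rangle$. The difficulty is that the POVMs have to be strictly local, whereas projectors onto particle states are not.

We write $O(t^{-\infty})$ for quantities that decrease faster than any power of $t$. A family $B(t)$ is \textit{asymptotically localized} in $\cO(t)$ if its norm is polynomially bounded and its distance from $\cA(\cO(t))$ is $O(t^{-\infty})$. An operator has \textit{energy transfer} in a compact interval $I$ if it maps the spectral subspace of $H$ for any closed set $\Delta$ into that for $\Delta+I$. Its adjoint then has energy transfer in $-I$.

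\begin{lem}
\label{embed}
Let the distance between $\cO_1(t)$ and $\cO_2(t)$ grow at least linearly in $t$. For $i=1,2$ and $j=1,\dots,k$, let $B_{ij}(t)$ be asymptotically localized in $\cO_i(t)$, with energy transfer in a compact interval $I_i\subset(0,\infty)$ of length less than $m$. Suppose that for each $i$ the vectors $B_{ij}(t)\Omega$ are orthonormal, and put $B_{i0}=1$.

Then there are positive unital linear maps $\Phi_{i,t}:M_{k+1}(\mathbb{C})\to\cA(\cO_i(t))$ such that, for all matrices $X,Y$ and all real $s_0,\dots,s_k$,
\begin{equation}
\label{emb}
\langle\Psi_t\vert\Phi_{1,t}(X)\Phi_{2,t}(Y)\vert\Psi_t\rangle=\langle\psi\vert X\otimes Y\vert\psi\rangle+O(t^{-\infty})\ ,
\end{equation}
where $\psi=\sum_js_j\vert jj\rangle$ and $\Psi_t=\sum_js_jB_{1j}(t)B_{2j}(t)\Omega$.
\end{lem}

\begin{pf}
Drop $i$ and $t$. Let $\mathcal K$ be the span of the orthonormal vectors $\vert j\rangle=B_j\Omega$, $j=0,\dots,k$. For $j,l\geq1$, positivity of the energy gives $B_j^\dag\Omega=0$. Moreover, $B_j^\dag B_l\Omega$ has energy in $(-m,m)$, so it equals $\delta_{jl}\Omega$. Define
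$$
D_0=1-\sum_{j=1}^kB_jB_j^\dag\ ,\qquad D_j=D_0B_j^\dag\ ,\qquad R=\sum_{j=0}^kD_j^\dag D_j\ ,\qquad C_j=2D_j(1+R)^{-1}\ .
$$
The operators $D_j$ and $D_j^\dag$ leave $\mathcal K$ invariant, and act there as $\vert0\rangle\langle j\vert$ and $\vert j\rangle\langle0\vert$. Thus $R=1$ on $\mathcal K$, and $C_j$, $C_j^\dag$ act on $\mathcal K$ as $D_j$, $D_j^\dag$ do. On all of $\cH$ we have $\sum_jC_j^\dag C_j=4R(1+R)^{-2}\leq1$. Therefore the map
\begin{equation}
\label{Phi}
X\mapsto\sum_{j,l}X_{jl}\,C_j^\dag C_l+X_{00}\Big(1-\sum_jC_j^\dag C_j\Big)
\end{equation}
is positive and unital, and the image of $X$ acts on $\mathcal K$ as $X$.

Define $\Phi$ by the same formulas, with each $B_j$ replaced by its local approximant. Positivity and unitality hold for any choice of the $B_j$. The polynomial norm bounds and the resolvent identity show that $\Phi(X)$ differs from~\eqref{Phi} by $O(t^{-\infty})$. Locality and~\eqref{cl1} now give
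$$
\omega\big(B_{2j}^\dag B_{1j}^\dag\Phi_1(X)\Phi_2(Y)B_{1l}B_{2l}\big)
=\omega\big(B_{1j}^\dag\Phi_1(X)B_{1l}\big)\,\omega\big(B_{2j}^\dag\Phi_2(Y)B_{2l}\big)+O(t^{-\infty})
=X_{jl}Y_{jl}+O(t^{-\infty})\ .
$$
Multiplying by $s_js_l$ and summing proves~\eqref{emb}.
\end{pf}

\begin{thm}
\label{static}
If $\cO_1(t)$ and $\cO_2(t)$ are double cones of radius $t$ at distance at least $t$, then
$$
\liminf_{t\to\infty}\beta_E\big(\cO_1(t),\cO_2(t)\big)\geq q(E/m)\ .
$$
Consequently, $\beta_E\geq q(E/m)$ for the opposite wedges $\pm x^1>|x^0|+d/2$, at every distance $d$.
\end{thm}

\begin{pf}
Fix $0<\epsilon<m/2$. The spectral subspace of $H$ for $[m,m+\epsilon)$ is non-zero and invariant under space-translations. By~\eqref{cl1} and cyclicity, these tend weakly to zero on $\Omega^\perp$. The subspace is therefore infinite dimensional.

Consider operators $B=\int\dd s\,f(s)\alpha_s(A)$ with $A$ local, where $\int\dd s\,f(s)\ee^{isy}$ is a smooth function of $y$ that is non-zero exactly on $(m-\epsilon,m+\epsilon)$. They have energy transfer in $[m-\epsilon,m+\epsilon]$, and the vectors $B\Omega$ are dense in the subspace above. For any $k$ we can thus choose $k$ such operators with orthonormal vectors $B\Omega$. Since $f$ decreases rapidly, their translates to the centers of the two double cones satisfy the hypotheses of Lemma~\ref{embed}.

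Given a strategy, the maps $\Phi_{i,t}$ turn its POVMs into local ones. By~\eqref{emb}, $\|\Psi_t\|\to1$ and the Bell value in $\Psi_t$ tends to that of the strategy. The vector $\Psi_t-s_0\Omega$ has energy in $[2m-2\epsilon,2m+2\epsilon]$. Hence the mean energy of $\Psi_t$ is at most $(m+\epsilon)g(\psi)+o(1)$. Mixing strategies, letting $\epsilon\to0$ and using the continuity of $q$ proves the claim for $E>0$. For $E=0$, deterministic outcomes give $b_L$. Finally, the wedges contain such pairs of double cones for every $t$.
\end{pf}

Lemma~\ref{chsh} and Theorems~\ref{upper} and~\ref{static} together prove~\eqref{main}.

\subsection{Particles moving apart}

In Theorem~\ref{static} the state is chosen anew for each pair of regions. In the setting of~\cite{BFN} one state is prepared, and the detectors follow its evolution. To treat this case, assume also that the energy-momentum spectrum lies in the forward cone and contains the hyperboloid of mass $m$ as an isolated part. Let $\mathfrak h$ be the corresponding one-particle space. We use two results of Haag-Ruelle theory~\cite{Hepp,Araki,DG}.

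(a) Let $A$ be a local operator smeared in space-time with a Schwartz function, so that its energy-momentum transfer is compact, has positive energy and meets the spectrum only on the hyperboloid. Let $f$ be a positive-energy Klein-Gordon solution with a smooth, compactly supported momentum wave function, and let $\Gamma$ be the set of velocities in that support. Then
$$
B(t)=\int\dd\boldsymbol x\,f(t,\boldsymbol x)\,\alpha_{(t,\boldsymbol x)}(A)
$$
is asymptotically localized in $t\mathcal N$, for every neighborhood $\mathcal N$ of $\{1\}\times\Gamma$. Its energy transfer is contained in that of $A$. The vector $\varphi=B(t)\Omega\in\mathfrak h$ is independent of $t$, and such vectors span a dense subspace of $\mathfrak h$. Multiplying the wave function by a smooth function of the momentum multiplies $\varphi$ by the same function.

(b) For pairwise disjoint velocity sets, $B_1(t)\cdots B_n(t)\Omega$ converges as $t\to\infty$, with error $O(t^{-\infty})$. The limits span a closed subspace $\cH_{\rm out}$, which is the Bose Fock space $\mathcal F(\mathfrak h)$; the limit above is $a^\dag(\varphi_1)\cdots a^\dag(\varphi_n)\Omega$. On $\cH_{\rm out}$, $H$ is the sum of the one-particle energies.

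We call density matrices on $\cH_{\rm out}$ scattering states. In free or asymptotically complete theories, all density matrices are of this kind.

Let $V_1$, $V_2$ be disjoint closed balls of positive radius inside the set of velocities $|\boldsymbol v|<1$. At time $t$, detector $i$ occupies the double cone $\cO_i(t)$ with base $\{t\}\times tV_i$. Set
\begin{equation}
\label{mbar}
m_i=\min_{\boldsymbol v\in V_i}\frac{m}{\sqrt{1-|\boldsymbol v|^2}}\ ,\qquad\bar m=\frac{m_1+m_2}{2}\ .
\end{equation}
Let $\beta_t(\rho)$ be the supremum of the Bell value in the state $\rho$ over POVMs in these two regions.

\begin{thm}
\label{moving}
The following hold for every bipartite Bell's inequality.

\noindent
(i) Every scattering state $\rho$ of mean energy at most $E$ satisfies $\limsup_{t\to\infty}\beta_t(\rho)\leq q(E/\bar m)$.

\noindent
(ii) Let a strategy have cost $g$ and value $b$, and let $\epsilon>0$. There is one unit vector $\Psi\in\cH_{\rm out}$, of mean energy at most $(\bar m+\epsilon)g$, in which suitable POVMs in $\cO_1(t)$ and $\cO_2(t)$ give the value $b+O(t^{-\infty})$. Hence $q(E/\bar m)$ is the exact supremum of the asymptotic values of randomized tests at energy $E$. For CHSH it equals $F(E/\bar m)$, and no randomization is needed.

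\noindent
(iii) Suppose instead that the base of $\cO_1(t)$ is a ball of radius $o(t)$ centered at $\boldsymbol vt$, with $|\boldsymbol v|<1$ and $\boldsymbol v\notin V_2$. Then $\beta_t(\rho)\to b_L$ for every scattering state $\rho$.
\end{thm}

\begin{pf}
(i) Enlarge each $V_i$ slightly to a concentric ball $V_i'$, keeping the two disjoint and inside $|\boldsymbol v|<1$. For all but countably many radii, the boundary of $V_i'$ has zero spectral measure for the one-particle velocity; choose such radii. Then $\mathfrak h=\mathfrak h_1\oplus\mathfrak h_2\oplus\mathfrak h_3$, according to whether the velocity lies in the interior of $V_1'$, in the interior of $V_2'$, or outside both. Let
$$
J:\cH_{\rm out}\to\mathcal F(\mathfrak h_1)\otimes\mathcal F(\mathfrak h_2)\otimes\mathcal F(\mathfrak h_3)\subset\cH\otimes\cH\otimes\cH
$$
be the canonical isometry. We claim that for $\Psi,\Psi'\in\cH_{\rm out}$,
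\begin{equation}
\label{fact}
\langle\Psi\vert A_1A_2\vert\Psi'\rangle-\langle J\Psi\vert A_1\otimes A_2\otimes1\vert J\Psi'\rangle\longrightarrow0\ ,
\end{equation}
uniformly over contractions $A_i\in\cA(\cO_i(t))$.

Both forms are uniformly bounded, so it suffices to treat a total set of vectors. Cutting the wave functions smoothly, we may take $\Psi=\lim G_1G_2G_3\Omega$. Here $G_i$ is a possibly empty product of operators from (a), with velocity sets inside the $i$-th of the three open sets. Then $J\Psi=\lim G_1\Omega\otimes G_2\Omega\otimes G_3\Omega$. Take $\Psi'$ of the same form.

With $A_3=1$, the three groups $\{G_i,G_i',A_i\}$ are asymptotically localized in regions whose mutual distances grow linearly in $t$. Locality and two applications of~\eqref{cl1} give
$$
\omega\big(G_3^\dag G_2^\dag G_1^\dag A_1A_2\,G_1'G_2'G_3'\big)=\prod_{i=1}^3\omega\big(G_i^\dag A_iG_i'\big)+O(t^{-\infty})\ ,
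$$
uniformly in $A_1$ and $A_2$. This proves~\eqref{fact}, which extends to density matrices by approximation in trace norm.

Asymptotically, the Bell value is thus that of $\wt W$ in the reduction $\sigma$ of $J\rho J^\dag$ to the first two factors. Let $m_i'$ and $\bar m'$ be the quantities~\eqref{mbar} for the enlarged balls. By (b),
$$
m_1'\langle N_1\rangle_\sigma+m_2'\langle N_2\rangle_\sigma\leq E\ .
$$
Decompose $\sigma$ into pure states $\psi$. Each obeys $\langle N_i\rangle_\psi\geq g(\psi)/2$, so their average cost is at most $E/\bar m'$. By~\eqref{ideal} and concavity, the value is at most $q(E/\bar m')$. Now let $V_i'$ shrink to $V_i$.

(ii) In the interior of each $V_i$ choose $k$ distinct velocities whose energies are below $m_i+\epsilon$ and close to one another. By (a), there are operators $B_{ij}(t)$ with unit vectors $\varphi_{ij}=B_{ij}(t)\Omega$, with small disjoint velocity sets around these points, and with energy transfer in an interval of length less than $m$. Lemma~\ref{embed} applies. By (b), $\Psi_t$ converges with error $O(t^{-\infty})$ to the unit vector
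\begin{equation}
\label{state}
\Psi=s_0\,\Omega+\sum_{j=1}^ks_j\,a^\dag(\varphi_{1j})\,a^\dag(\varphi_{2j})\,\Omega\ .
\end{equation}
Its mean energy is at most $(m_1+m_2+2\epsilon)(1-s_0^2)=(\bar m+\epsilon)g$. The statement about the supremum follows by mixing strategies and from the continuity of $q$.

(iii) For any ball $V_1$ centered at $\boldsymbol v$, the base of the detector eventually lies in $\{t\}\times tV_1$. So~\eqref{fact} holds with arbitrarily small $V_1'$. As $V_1'$ shrinks to $\boldsymbol v$, the projector onto $\mathfrak h_1$ tends strongly to zero, because the space-translations have no eigenvector in $\Omega^\perp$. Therefore $\langle N_1\rangle_\sigma\to0$, and the trace distance between $\sigma$ and the product state $P\otimes{\rm Tr}_1\sigma$ tends to zero. Product states give at most $b_L$, and deterministic outcomes attain $b_L$.
\end{pf}

\begin{rem}
Lemma~\ref{embed} does not require $s_0$ to be the largest coefficient. With $s_0=0$ and $s_1=s_2=1/\sqrt2$, the state~\eqref{state} is a maximally entangled pair of receding particles, as in~\cite{BFN}. Its CHSH value is $2\sqrt2-O(t^{-\infty})$, with every run counted. The number of runs needed to see the violation at a given confidence therefore stays bounded as the separation grows. The balls $V_i$ may be arbitrarily small, but by (iii) the detectors cannot be kept of fixed size.
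\end{rem}

\subsection{A free-field example}

For a general inequality, Theorems~\ref{upper} and~\ref{static} involve the two functions $\hat q$ and $q$. Suppose that $b_Q$ is approached by finite dimensional strategies. We show that $\hat q$ is then the best model-independent bound.

Take the free scalar field of mass $m/2$. Keep the local operators that commute with the parity of the particle number, and restrict them to the even part of Fock space. This net satisfies our assumptions, with gap $m$.

Given any strategy, place its Schmidt vectors on the labels $j\geq1$ and set $s_0=0$. Extend its POVMs by assigning a fixed outcome to $\vert0\rangle$. Now run the construction of Theorem~\ref{static} in the full free theory, with energy transfer within a small $\epsilon$ of $m/2$. The vectors $B_j\Omega$ are one-particle states, so the $B_j$ with $j\geq1$ and their local approximants can be replaced by their odd parts. Then $C_0$ is even and the other $C_j$ are odd. Hence~\eqref{Phi} is even whenever $X_{0j}=X_{j0}=0$ for all $j\geq1$.

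The POVMs and the vector $\Psi_t$ therefore belong to the even theory, and $\Psi_t$ has energy at most $m+2\epsilon$. So values arbitrarily close to $b_Q$ are available at energies arbitrarily close to $m$. Mixing these tests with those given by Theorem~\ref{static} for the even theory yields $\beta_E\geq\hat q(E/m)$ between opposite wedges. By Theorem~\ref{upper}, $\beta_E\to\hat q(E/m)$ as $d\to\infty$.

\section{Conclusions}

In a massive theory, the cluster property limits Bell violations between far separated regions through the ratio of the available energy to the mass gap. For the CHSH inequality the limit is the same function $F(E/m)$ in every theory, and it reaches Tsirelson's bound at $E=m$. For receding particles, $m$ is replaced by the energy $\bar m$ that a particle needs to keep up with a detector. The optimal asymptotic value is then $q(E/\bar m)$ for every bipartite inequality. The $t^{-2\nu}$ decay found in~\cite{BFN} comes from the fixed size of the detectors and is absent for suitable observables in linearly growing regions.

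Some questions remain open. We have not optimized the exponent in~\eqref{main}, and at $E=0$ the known vacuum bounds decay faster. For inequalities with $q\neq\hat q$, we have not determined where between the two curves a given model lies. Finally, our POVMs are elements of the local algebras; we have not modelled an apparatus that implements them, nor counted its energy.

\end{document}
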